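# Exact Ginsparg–Wilson Dirac operators and their index on the quantum fuzzy four-sphere $S^4_{qF}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct Dirac and chirality operators on the q-deformed fuzzy four-sphere from two $\mathcal U_q(so(5))$-invariant involutions. The Ginsparg–Wilson relations hold exactly for every $q>0$, every cutoff $l\ge1$ and every instanton isospin $t/2$. The spectrum is obtained in closed form. It has no doublers, and the index is $t(t+1)(t+2)/6$ at every cutoff. The operators, with or without gauge fields, converge in the norm resolvent sense when $l\to\infty$ and $q\to1$ at independent rates. The Dirac operator of every Hermitian bundle with connection on $S^4$ is such a limit, and its index is attained at finite cutoff.

## 1 Introduction

An even spectral triple encodes a spin manifold through an algebra, a Hilbert space, a Dirac operator and a chirality operator which anticommutes with it [1]. On a fuzzy space the last two are matrices. The Ginsparg–Wilson (GW) method [2] obtains them as the difference and the sum of two self-adjoint involutions, and thereby keeps an index in finite dimensions.

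On the fuzzy two-sphere, Dirac operators were introduced in [3,4]. The GW operator and its gauging were developed in [5,6], in parallel with the lattice overlap operator [7], and extended to fuzzy $S^2\times S^2$ in [8]. For the q-deformed fuzzy two-sphere [9], the spectrum and the index were computed in [10]. Dirac operators on the quantum four-sphere, without a cutoff, appear in [11,12].

The fuzzy four-sphere [13] is harder, because its matrix algebra contains higher-spin modes besides the harmonics of $S^4$. In [14] these modes are projected out, and in [15] they are suppressed in the scalar action. In [16] a spinor operator is given whose low spectrum becomes the truncated round spectrum when a penalty parameter diverges. In [17] the continuum spectrum in the homogeneous instanton background is computed.

The closest work is that of Lotfizadeh [18], who proposed q-deformed GW operators on $S^4_{qF}$ with gauge and instanton fields. Those generators are involutions only asymptotically, the commutative limit is formal, and neither a spectrum nor an index is obtained. We return to that proposal in section 6.

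Our aim is an exact construction with a proved limit. To our knowledge the following results are new, also at $q=1$:

- an exact GW pair on the fuzzy four-sphere in every homogeneous instanton sector, with its full spectrum;
- an index theorem at every cutoff, stable under gauge fields;
- norm resolvent convergence to the Dirac operator of an arbitrary bundle with connection.

Other regularizations of the index on curved spaces, of a different kind, are given in [19,20].

Section 2 collects the representation theory. Sections 3 and 4 describe the spheres and the Hopf modules. Section 5 contains the main computation, that of the spin $\frac12$ projectors. Section 6 gives the GW algebra, the spectrum and the limit. Sections 7, 8 and 9 treat gauge fields, instantons, and both together.

## 2 $so(5)$, $\mathcal U_q(so(5))$ and recoupling

Let $q=e^h$ with $h$ real, and put
$$[x]=\frac{q^x-q^{-x}}{q-q^{-1}},\qquad \{x\}=q^x+q^{-x},\qquad [2x]=[x]\{x\}. \tag{2-1}$$
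We use $so(5)\cong sp(4)$, with short roots of squared length 2. The irreducible modules $V_\nu$ are labelled by integers $\nu=(n_1,n_2)$ with $n_1\ge n_2\ge0$. The orthogonal label is $(\frac{n_1+n_2}2,\frac{n_1-n_2}2)$. We write $S=V_{(1,0)}$ for the spinor module and $H_n=V_{(n,0)}$.

We use four standard facts [21,22].

**(a)** These modules are unitary and self-dual, and their tensor products decompose as at $q=1$. Thus $S\otimes V_\nu$ is the sum of the $V_{\nu\pm\varepsilon_i}$ with dominant label, where $\varepsilon_1=(1,0)$ and $\varepsilon_2=(0,1)$. For $t\ge0$,
$$H_{l+t}\otimes H_l=\bigoplus_{p,k\ge0,\ p+k\le l}V_{(k+t+2p,\,k)}. \tag{2-2}$$

**(b)** There are orthonormal bases in which the generators are real and continuous in $q$. Isometric intertwiners of multiplicity one can be chosen real and continuous in $q$. We always make such choices.

**(c)** The quantum dimension is
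$$d(n_1,n_2)=\frac{[n_1-n_2+1][n_1+n_2+3][2n_1+4][2n_2+2]}{[2][3][4]}. \tag{2-3}$$

**(d)** Let $Y_K$ be $q^4$ times the double braiding on $S\otimes K$. On $V_{\nu\pm\varepsilon_i}\subset S\otimes V_\nu$ it acts as
$$q^{\pm2r_i},\qquad (r_1,r_2)=(n_1+2,\,n_2+1). \tag{2-4}$$
By the hexagon identities, $(Y_K\otimes1)^{-1}Y_{K\otimes J}$ is conjugate, through the braiding of $S$ with $K$, to $q^{-4}(1_K\otimes Y_J)$.

Let $K,J$ be modules of the form $H_n$, and let $K'\subset S\otimes K$ be another. The Hilbert space $\mathrm{Hom}(V_\mu,S\otimes K\otimes J)$ contains a unit vector factoring through $K'\otimes J$ and one factoring through $S\otimes V_\nu$, whenever these couplings are allowed. Denote the squared modulus of their inner product by $w_\mu(K\to K';\nu)$. Frobenius reciprocity gives
$$w_\mu(K\to K';\nu)=\frac{d(K')\,d(\nu)}{d(K)\,d(\mu)}\;w_\nu(K'\to K;\mu). \tag{2-5}$$

To see this, move the factor $S$ from target to source, which preserves the inner product defined by the quantum trace. The isometry $K'\to S\otimes K$ becomes $\sqrt{d(K')/d(K)}$ times a coisometry. The isometry $V_\mu\to S\otimes V_\nu$ becomes $\sqrt{d(\mu)/d(\nu)}$ times a coisometry. Hence
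$$d(\mu)^2w_\mu=d(\nu)^2\,\frac{d(K')d(\mu)}{d(K)d(\nu)}\,w_\nu ,$$
which is (2-5).

## 3 The spheres $S^4$, $S^4_F$ and $S^4_{qF}$

Let $\gamma_1,\dots,\gamma_5$ be Hermitian Dirac matrices on $S=\mathbb C^4$, and let $\sigma_{ij}=-\mathrm i\gamma_i\gamma_j$ for $i\ne j$. The spinor bundle of the unit sphere is $S^4\times S$. The chirality is $\chi=\gamma\cdot x$, with eigenbundles $S_\pm$. For a Hermitian bundle $E$ with unitary connection, the Dirac operator on $S\otimes E$ is
$$D_E=2-(\gamma\cdot x)(\gamma\cdot\nabla),\qquad \chi D_E=-D_E\chi, \tag{3-1}$$
where $\nabla$ is the tangential covariant gradient.

At $q=1$ we have $H_l=\mathrm{Sym}^lS$, a $gl(4)$-module. Let $G_i$ represent $\gamma_i$ on it. The matrices $G_i/\sqrt{l(l+4)}\in\mathrm{End}(H_l)$ are the coordinates of $S^4_F$.

For general $q$, the algebra of $S^4_{qF}$ is $\mathrm{End}(H_l)\cong H_l\otimes H_l$ with the adjoint action. Its coordinates span the unique copy of the vector module $V_{(1,1)}$. In (2-2) with $t=0$, the terms with $p=0$ are the harmonics of $S^4$, and those with $p>0$ are the higher-spin modes.

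Throughout, $\lim$ refers to an arbitrary sequence with
$$l\to\infty,\qquad q\to1. \tag{3-2}$$
No relation between $l$ and $q$ is assumed. For fixed $c$, the addition formulas for $\sinh$ and $\cosh$ give
$$\lim\,[l+c]/[l]=\lim\,\{l+c\}/\{l\}=1. \tag{3-3}$$

## 4 The Hopf fibration and its modules on $S^4_{qF}$

The Hopf map sends a unit vector $z\in S$ to $x_i=\langle z,\gamma_iz\rangle$. Its fibre over $x$ is the unit sphere of $S_+(x)$. The homogeneous instanton bundle of isospin $t/2$ is $E_t=\mathrm{Sym}^tS_+$.

For $e\in S$ put $\zeta_e(z)=\langle z,e\rangle$, linear in $e$. Sections of $E_t$ are the functions on $S^7$ which, on each fibre, are homogeneous polynomials of degree $t$ in the $\zeta_e$. Their harmonic expansion is
$$L^2(E_t)=\bigoplus_{k\ge0}V_{\nu_k},\qquad \nu_k=(k+t,k). \tag{4-1}$$

Write $D_t=D_{E_t}$. On any $so(5)$-module let $L_{ij}$ represent $\sigma_{ij}/2$, and put
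$$\Omega=\sum_{i<j}\sigma_{ij}\otimes L_{ij}+2. \tag{4-2}$$
By the Casimir formula, $\Omega=\pm r_i$ on $V_{\nu\pm\varepsilon_i}\subset S\otimes V_\nu$.

On sections of $E_t$ we have $L_{ij}=-\mathrm i(x_i\nabla_j-x_j\nabla_i)+F_{ij}$. Here $F_{ij}$ is the action of the stabilizer of $x$, so that $x_iF_{ij}=0$. Thus $\Omega=D_t+\sigma\cdot F$, and $\sigma\cdot F$ commutes with $\chi$. Therefore
$$D_t=\tfrac12(\Omega-\chi\Omega\chi). \tag{4-3}$$

Now fix $l\ge1$ and put $m=l+t$. The fuzzy sections lie in the projective right module $\mathrm{Hom}(H_l,H_m)\cong H_m\otimes H_l$, with the tensor product inner product. By the *scalar part* of $H_n\otimes H_{n'}$ we mean the sum of its constituents with $n_1-n_2=|n-n'|$. For $H_m\otimes H_l$ this is
$$\mathcal E_t=\bigoplus_{k=0}^lV_{\nu_k}. \tag{4-4}$$
Let $\Pi$ be the orthogonal projector onto it. Our spinor space is $\mathcal H_t=S\otimes\mathcal E_t$.

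Let $Z:S\otimes H_m\to H_{m+1}$ be the coisometric intertwiner which is symmetrization at $q=1$. The operators $Z_e=Z(e\otimes\cdot)$ act on fuzzy sections by left multiplication, and
$$Z_e\,\mathcal E_t\subset\mathcal E_{t+1}. \tag{4-5}$$
Indeed, $\mathcal H_t$ contains only labels with $n_1-n_2=t\pm1$, whereas $H_{m+1}\otimes H_l$ contains only labels with $n_1-n_2\ge t+1$.

To compare with the continuum, first take $q=1$ and use the Berezin symbol [23]
$$(\mathsf s\Psi)(z)=\langle z^{\otimes m},\Psi z^{\otimes l}\rangle .$$
The map $\mathsf s$ is injective and equivariant, sends $\mathcal E_t$ into $L^2(E_t)$, and satisfies $\mathsf sZ_e=\zeta_e\mathsf s$. With $d_l=\dim H_l$ and normalized measure,
$$d_l\,(\mathsf s\mathsf s^*f)(z)=\int_{S^7}\langle z,z'\rangle^tf(z')\;d_l\,|\langle z,z'\rangle|^{2l}\,dz' .$$
For a continuous section $f$, the factor $\langle z,z'\rangle^tf(z')$ is a function on $\mathbb{CP}^3$. The remaining factor is a probability measure concentrating at the class of $z$. The integral therefore tends uniformly to $f(z)$.

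It follows that on each fixed $V_{\nu_k}$, the map $\sqrt{d_l}\,\mathsf s$ is an isometry times a positive number tending to 1. Let $U:\mathcal E_t\to L^2(E_t)$ be the sum of these isometries. Then
$$UZ_eU^*\to\zeta_e\quad\text{on each }V_{\nu_k}\qquad(q=1,\ l\to\infty). \tag{4-6}$$
For $q\ne1$ we define $U$ by first identifying each summand of (4-4) with its $q=1$ version through (b). We also write $U$ for $1_S\otimes U$.

## 5 Spin $\frac12$ q-deformed projectors from the left and right couplings

The space $\mathcal H_t$ contains two series of representations $V_\mu$. We attach two numbers $u,v$ to each.

| series | $\mu$ | range | $u$ | $v$ |
|---|---|---|---|---|
| upper | $(k+t+1,k)$ | $0\le k\le l$ | $[2k+2t+4]/\{k+t+3\}$ | $[2k+4]/\{k+1\}$ |
| lower ($t\ge1$) | $(k+t,k+1)$ | $-1\le k\le l$ | $[k+1]$ | $[k+t+3]$ |

We call the multiplicity space of $V_\mu$ a *block*. It has an orthonormal basis $e_1,e_2$, coming from $S\otimes V_{\nu_k}$ and $S\otimes V_{\nu_{k+1}}$. Only $e_1$ exists for $k=l$, and only $e_2$ for $k=-1$. Put
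$$N=l+2+\tfrac t2,\qquad \kappa=k+2+\tfrac t2,$$
$$a=[N+\kappa]=[m+k+4],\qquad b=[N-\kappa]=[l-k]. \tag{5-1}$$

The spin can be coupled to the left or to the right factor:
$$H_{m\pm1}\otimes H_l\to S\otimes H_m\otimes H_l,$$
$$H_{l\pm1}\otimes H_m\to S\otimes H_l\otimes H_m\xrightarrow{\,1\otimes\tau\,}S\otimes H_m\otimes H_l. \tag{5-2}$$
Here $\tau$ is the real unitary intertwiner which is continuous in $q$ and equals the flip at $q=1$. It is unique because (2-2) is multiplicity free.

Restrict the maps (5-2) to the scalar parts of their domains and follow them by $1\otimes\Pi$. Call the images $\mathcal F^L_\pm$ and $\mathcal F^R_\pm$. For $t=0$ we set $\mathcal F^L_-=\mathcal F^R_+=0$. Then $\mathcal F_+^L$ and $\mathcal F_-^R$ belong to the upper series, while $\mathcal F_-^L$ and $\mathcal F_+^R$ belong to the lower series. We define
$$P_\pm=\text{the orthogonal projector of }\mathcal H_t\text{ onto }\mathcal F^L_\pm\oplus\mathcal F^R_\pm. \tag{5-3}$$
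Both projectors commute with $\mathcal U_q(so(5))$. We now compute them, writing $(w_1,w_2)$ for the weights of a coupling on $e_1,e_2$.

**Lower series.** We use traces of double braidings, a method familiar from [24]. Let $0\le k<l$ and $q\ne1$, and let $(K,J)$ be $(H_m,H_l)$ or $(H_l,H_m)$.

The neighbours $\mu\pm\varepsilon_i$ have $n_1-n_2=t$ or $t-2$, and the latter do not occur in (2-2). So $e_1,e_2$ span the whole of $\mathrm{Hom}(V_\mu,S\otimes K\otimes J)$. In this basis
$$Y_{K\otimes J}=\mathrm{diag}(y_1,y_2),\qquad y_1=q^{2k+2},\quad y_2=q^{-2k-2t-6}.$$

By (2-2), $V_\mu$ occurs once in each of $H_{m-1}\otimes H_l$ and $H_{l+1}\otimes H_m$. It does not occur in $H_{m+1}\otimes H_l$ or $H_{l-1}\otimes H_m$. The remaining vector of the block therefore passes through $V_{(m,1)}$ or $V_{(l,1)}$, respectively. By (2-4), the eigenvalues of $Y_{H_m}$ are $q^{-2m-4},q^2$, and those of $Y_{H_l}$ are $q^{2l+4},q^2$.

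Call the first eigenvalue $\xi$ for $K$ and $\xi'$ for $J$. Taking the trace in (d) gives
$$q^{-2}(y_1+y_2)+(\xi^{-1}-q^{-2})(w_1y_1+w_2y_2)=q^{-4}(\xi'+q^2),\qquad w_1+w_2=1.$$
Hence
$$w_1(\xi^{-1}-q^{-2})(y_1-y_2)=\begin{cases}(q^{2l}-q^{2k})(1-q^{-2k-2}),&K=H_m,\\ (1-q^{2k+2})(q^{-2}-q^{-2m-2k-10}),&K=H_l.\end{cases}$$
The identity $(q-q^{-1})^2[x][y]=\{x+y\}-\{x-y\}$ then gives $w_2$, and we find
$$H_m\to H_{m-1}:\ (w_1,w_2)=\frac{(bu,\,av)}{[m+3][2\kappa]},\qquad H_l\to H_{l+1}:\ (w_1,w_2)=\frac{(au,\,bv)}{[l+1][2\kappa]}. \tag{5-4}$$
These formulas extend to $q=1$ by continuity. They also give the correct weight 1 in the one-dimensional blocks where the coupling occurs.

**Upper series.** The labels $\nu_k$ and $\nu_{k+1}$ are the lower labels, with indices $k-1$ and $k$, for the pairs $(m+1,l)$ and $(m,l-1)$. So (5-4) supplies the reverse weights needed in (2-5). For $H_{m+1}\to H_m$ and $H_{l-1}\to H_l$ they are, respectively,
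$$\frac1{[m+4]}\left(\frac{a[k+t+3]}{[2\kappa-1]},\frac{b[k+1]}{[2\kappa+1]}\right),\qquad \frac1{[l]}\left(\frac{b[k+t+3]}{[2\kappa-1]},\frac{a[k+1]}{[2\kappa+1]}\right).$$
From (2-3),
$$\frac{d(\nu_k)}{d(\mu)}=\frac{[t+1][2\kappa-1][2k+2t+4]}{[t+2][2\kappa][2k+2t+6]},\qquad \frac{d(\nu_{k+1})}{d(\mu)}=\frac{[t+1][2\kappa+1][2k+4]}{[t+2][2\kappa][2k+2]},$$
$$\frac{d(H_{m+1})}{d(H_m)}=\frac{[m+4]\{m+3\}}{[m+1]\{m+2\}}.$$
Multiplying, we obtain
$$H_m\to H_{m+1}:\ (w_1,w_2)=\frac{[t+1]\{m+3\}}{[t+2]\{m+2\}}\,\frac{(au,\,bv)}{[m+1][2\kappa]},$$
$$H_l\to H_{l-1}:\ (w_1,w_2)=\text{a positive multiple of }(bu,\,av)\qquad(k<l). \tag{5-5}$$

**Relative signs.** At $q=1$, $\mathcal E_t$ is the irreducible $gl(4)$-module $(m,l,0,0)$ inside $\mathrm{Sym}^mS\otimes\mathrm{Sym}^lS$. (For $t=0$ this is the $so(6)$ action on truncated harmonics, compare [25].) The element $\gamma_i$ acts as $G_i^L+G_i^R$, the sum of left and right multiplication. Put
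$$X=\tfrac12\sum_i\gamma_i\otimes(G_i^L+G_i^R).$$

Let $Q_+=\frac14\sum_BB\otimes\pi(B)$ be the split Casimir of $gl(4)$, where $B$ runs over $1,\gamma_i,\sigma_{ij}$ $(i<j)$ and $\pi$ is the action on $\mathcal E_t$. Let $Q_-$ be the same sum with $1,\gamma_i$ replaced by $-1,-\gamma_i$ in the first factor. This replacement turns $S$ into the dual $gl(4)$-module and leaves the $so(5)$ action unchanged. Expanding the sums gives
$$X+\Omega+N=2(Q_++2),\qquad X-\Omega+N=-2Q_-. \tag{5-6}$$
The Casimir values of $gl(4)$ give the following eigenvalues.

- $Q_++2$ equals $m+2$, $l+1$, $0$ on $(m+1,l,0,0)$, $(m,l+1,0,0)$, $(m,l,1,0)$.
- $-Q_-$ equals $m+3$, $l+2$, $0$ on $(m-1,l,0,0)$, $(m,l-1,0,0)$, $(m,l,0,-1)$.

Non-dominant labels are omitted. The maps (5-2) and $\Pi$ are equivariant for the corresponding $gl(4)$ actions. So the first two components in each list are $\mathcal F^L_\pm$ and $\mathcal F^R_\pm$.

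Thus, on each block, $X\pm\Omega+N$ is a positive multiple of $P_\pm$. Since $\Omega$ is diagonal, the off-diagonal entries of $P_+$ and $P_-$ have the same sign at $q=1$. These entries are real and continuous in $q$, and they never vanish by (5-4) and (5-5). Their signs therefore agree for all $q$. After a choice of sign for $e_2$, in both series and for $0\le k<l$,
$$\operatorname{ran}P_+=\mathbb C\,(\sqrt{au},\sqrt{bv}),\qquad \operatorname{ran}P_-=\mathbb C\,(\sqrt{bu},\sqrt{av}). \tag{5-7}$$
In the one-dimensional blocks,
$$(P_+,P_-)=(1,0)\ \text{ for }k=l,\qquad (P_+,P_-)=(1,1)\ \text{ for }k=-1. \tag{5-8}$$

**Commutative limit.** The map $Z$ vanishes on lower blocks. On an upper block its coefficients are $\pm\sqrt{w_1},\pm\sqrt{w_2}$ from the first line of (5-5), with signs independent of $q$.

By (3-3), the matrices of $Z$ and $P_\pm$ on a fixed block differ by $o(1)$ from their values at $q=1$ and the same $l$. The Clebsch–Gordan maps $V_\mu\to S\otimes V_\nu$ are continuous in $q$ and independent of $l$. The limits may therefore be computed at $q=1$.

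The operators $Z_e$ are uniformly bounded and change $k$ by at most one. Hence (4-6) gives
$$\lim UZ_eU^*=\zeta_e\quad\text{strongly, together with the adjoints.} \tag{5-9}$$

At $q=1$, $\mathcal F^L_+$ is the range of $Z^*$ on $\mathcal E_{t+1}$, compressed by $\Pi$. Likewise $\mathcal F^L_-$ is the range on $\mathcal E_{t-1}$ of $\Psi\mapsto\sum\omega^{\alpha\beta}s_\alpha\otimes Z_{s_\beta}\Psi$, where $s_\alpha$ is a basis of $S$ and $\omega$ is the invariant symplectic tensor. By (5-9) these maps tend to nonzero multiples of the inclusions of the two summands in
$$S_+\otimes E_t=E_{t+1}\oplus E_{t-1}.$$
Also $a/b\to1$, so the two lines in (5-7) merge. Consequently
$$\lim UP_\pm U^*=\tfrac12(1+\chi)\quad\text{strongly.} \tag{5-10}$$

## 6 The q-deformed fuzzy Ginsparg–Wilson algebra and its Dirac and chirality operators

The operators $\Gamma_\pm=2P_\pm-1$ are self-adjoint involutions, so they represent the GW algebra. Define
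$$D_{qF}=\frac\Lambda2(\Gamma_+-\Gamma_-),\qquad \chi_{qF}=\frac12(\Gamma_++\Gamma_-),\qquad \Lambda=\frac{2[N]}{\{N\}}. \tag{6-1}$$
They satisfy, exactly,
$$D_{qF}\chi_{qF}+\chi_{qF}D_{qF}=0,\qquad \chi_{qF}^2+\Lambda^{-2}D_{qF}^2=1. \tag{6-2}$$
Since $\Lambda^{-2}=[N]^{-2}+\sinh^2h$, we have $\lim\Lambda=\infty$.

Let $\theta$ be the angle between the lines (5-7). Then
$$\cot^2\theta=\frac{ab\,(u+v)^2}{(a-b)^2\,uv},\qquad ab=[N]^2-[\kappa]^2,\qquad a-b=\{N\}[\kappa].$$
The eigenvalues of $D_{qF}$ on this block are $\pm\lambda$, with $\lambda=\Lambda\sin\theta$. Therefore
$$\boxed{\ \frac1{\lambda^2}=\frac1{\Lambda^2}+\frac{(u+v)^2}{4uv}\left(\frac1{[\kappa]^2}-\frac1{[N]^2}\right)\ } \tag{6-3}$$
By (5-8), the blocks $k=l$ have the single eigenvalue $\Lambda$, and the block $k=-1$ has eigenvalue $0$.

For $q=1$ and $t=0$, equation (5-6) shows that the involutions are linear in the generators:
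$$\Gamma_\pm=\frac{\frac12\gamma\cdot(G^L+G^R)\pm(\sigma\cdot L+2)}{l+2},\qquad D_{qF}=\sigma\cdot L+2. \tag{6-4}$$
In this case $D_{qF}$ is exactly the round Dirac operator on the retained modes.

We can now compare with [18]. At $q=1$ the left generator used there is proportional to $\gamma\cdot G^L+1$. The Casimir computation above, applied to $S\otimes H_l$, gives it the eigenvalues $l+1$, $-l-1$ and $l+5$. So no normalization makes it an involution.

The Dirac operator used there is $\pm(\gamma\cdot(G^L-G^R)+2)$. The flip of the two factors is a constant sign on $\mathcal E_0$ and reverses $G^L-G^R$, so $\Pi(G^L-G^R)\Pi=0$. The derivative term of that operator thus sends the spinors of $S^4$ entirely into higher-spin modes.

**Commutative limit.** Fix $t$ and take $|h|\le1$. For $x\ge1$ and $c\ge0$ we have $1\le[x+c]/[x]\le[1+c]$ and $1\le\{x+1\}/\{x\}\le e$. So $u/v$ and $v/u$ are bounded uniformly in $k\ge0$ and $h$. As $[\kappa]\ge\kappa$, formula (6-3) gives
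$$\lambda^{-2}\le\Lambda^{-2}+C_t\,\kappa^{-2}\qquad(0\le k\le l), \tag{6-5}$$
with $C_t$ depending only on $t$. Modes of high angular momentum therefore cannot have small eigenvalues, which excludes doublers.

At $q=1$ we have $u+v=2\kappa$. For fixed $k$, the numbers $u,v,[\kappa]$ are smooth and even in $h$, so
$$\lambda=\sqrt{uv}\,\big|_{q=1}+O(h^2+l^{-2}). \tag{6-6}$$

To identify the limiting operator, let $\varphi$ be the angle between $e_1$ and the bisector of the lines (5-7). Let $\bar\Gamma$ be the reflection in this bisector, and put $\Sigma=\mathrm{diag}(1,-1)$. A $2\times2$ computation gives
$$D_{qF}=\frac{\lambda}{\sin2\varphi}\cdot\frac12\left(\Sigma-\bar\Gamma\Sigma\bar\Gamma\right).$$
In the limit, $\bar\Gamma\to\chi$ by (5-10). Also $\sin2\varphi\to\sqrt{uv}|_{q=1}/\kappa$, so the prefactor tends to $\kappa$. On the block, $\Omega$ equals $\kappa\Sigma$ plus a scalar. By (4-3), $D_{qF}\to D_t$ on each fixed block. On the block $k=-1$ both operators vanish.

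The resolvents thus converge in norm on the sum of the blocks with $k\le k_0$. On the remaining blocks, (6-5) and its continuum limit bound both resolvents by $(\Lambda^{-2}+C_tk_0^{-2})^{1/2}$. Letting $k_0\to\infty$ proves the following.

**Theorem 1.** *For all $q>0$, $l\ge1$ and $t\ge0$, the operators (6-1) are self-adjoint and $\mathcal U_q(so(5))$-invariant, and they satisfy (6-2). The spectrum of $D_{qF}$ is given by (6-3) and (5-8). For fixed $t$, $U\Gamma_\pm U^*\to\chi$ strongly, and*
$$\lim\big\|U(D_{qF}-\mathrm i)^{-1}U^*-(D_t-\mathrm i)^{-1}\big\|=0. \tag{6-7}$$

To work on the whole module $S\otimes\mathrm{Hom}(H_l,H_m)$, one may set $\Gamma_\pm=\pm1$ on the higher-spin modes. These modes then have eigenvalue $\Lambda$, and they contribute neither to the index nor to the limiting resolvent.

## 7 The gauged q-deformed fuzzy Dirac operator without instantons

Take $n_c$ copies of $\mathcal H_0$. A Hermitian $n_c\times n_c$ potential $A_i(x)$, entering through $\nabla+\mathrm iA$, adds to $D_0$ the field
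$$\Phi=\sum_{i<j}\sigma_{ij}(x_iA_j-x_jA_i). \tag{7-1}$$
This field anticommutes with $\chi$. The normal component of $A$ drops out, so no transversality constraint is needed.

Suppose that $A$ is polynomial. Write the entries of $\Phi$, once and for all, as polynomials in $\bar\zeta,\zeta$, and quantize them by the rule
$$\bar\zeta_{f_1}\cdots\bar\zeta_{f_r}\,\zeta_{g_1}\cdots\zeta_{g_s}\ \longmapsto\ \Pi\,Z_{f_1}^*\cdots Z_{f_r}^*Z_{g_1}\cdots Z_{g_s}\,\Pi. \tag{7-2}$$
Let $\hat\Phi$ be the Hermitian part of the result. It is a left multiplication compressed to the scalar part.

By (4-5), $\Pi$ may be inserted between all the factors in (7-2). So (5-9) shows that $\|\hat\Phi\|$ is bounded uniformly in $l,q$, and that $U\hat\Phi U^*\to\Phi$ strongly.

For any Hermitian $\hat\Phi$ with $\|\hat\Phi\|\le\Lambda/4$, we follow the sign prescription of [5–7] and set
$$\Gamma_+(\hat\Phi)=\operatorname{sgn}\big(\Gamma_++2\hat\Phi/\Lambda\big),$$
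$$D_{qF}(\hat\Phi)=\tfrac\Lambda2\big(\Gamma_+(\hat\Phi)-\Gamma_-\big),\qquad \chi_{qF}(\hat\Phi)=\tfrac12\big(\Gamma_+(\hat\Phi)+\Gamma_-\big). \tag{7-3}$$
The argument of the sign has no spectrum in $(-\frac12,\frac12)$. Hence $\Gamma_+(\hat\Phi)$ is an involution depending continuously on $\hat\Phi$, and (6-2) remains exact.

**Commutative limit.** Put $\epsilon=2\hat\Phi/\Lambda$, and expand the resolvent to second order in
$$\operatorname{sgn}(\Gamma_++\epsilon)=\frac1\pi\,\mathrm{p.v.}\!\int_{\mathbb R}(\Gamma_++\epsilon+\mathrm iy)^{-1}dy.$$
The first-order term integrates to $\frac12(\epsilon-\Gamma_+\epsilon\Gamma_+)$. The integrand of the remainder has norm at most $2\|\epsilon\|^2/(1+y^2)$. Hence
$$\Big\|D_{qF}(\hat\Phi)-D_{qF}-\tfrac12\big(\hat\Phi-\Gamma_+\hat\Phi\Gamma_+\big)\Big\|\le\frac{4\|\hat\Phi\|^2}{\Lambda}. \tag{7-4}$$

So $W_l=U(D_{qF}(\hat\Phi)-D_{qF})U^*$ is uniformly bounded and tends strongly to $W=\frac12(\Phi-\chi\Phi\chi)$. For the field (7-1), $W=\Phi$.

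Let $R_l$ and $R$ be the two resolvents in (6-7). Since $R$ is compact, $W_lR_l\to WR$ in norm. The operator $1+WR=(D_0+W-\mathrm i)R$ is invertible. Therefore, in norm,
$$U\big(D_{qF}(\hat\Phi)-\mathrm i\big)^{-1}U^*=R_l(1+W_lR_l)^{-1}\ \longrightarrow\ (D_0+W-\mathrm i)^{-1}. \tag{7-5}$$
This is the resolvent of the gauged Dirac operator on $S^4$. Also $\|\chi_{qF}(\hat\Phi)-\chi_{qF}\|=O(\|\hat\Phi\|/\Lambda)$, so the gauged chirality tends strongly to $\gamma\cdot x$.

## 8 Instanton coupling

Now let $t\ge1$. By (6-2), $\chi_{qF}$ is an involution on $\ker D_{qF}$, and it maps each eigenspace of $D_{qF}$ into the opposite one. The difference between the numbers of positive and negative chirality zero modes is therefore
$$\operatorname{ind}D_{qF}=\operatorname{Tr}\chi_{qF}=\tfrac12\operatorname{Tr}(\Gamma_++\Gamma_-). \tag{8-1}$$
None of the eigenvalues (6-3) vanishes. So the kernel is the lower block $k=-1$, a single copy of $H_{t-1}$, and $\chi_{qF}=1$ there by (5-8). This proves the index formula.

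**Theorem 2.** *For all $q>0$ and $l,t\ge1$, every zero mode of $D_{qF}$ has positive chirality, and*
$$\operatorname{ind}D_{qF}=\frac{t(t+1)(t+2)}6=\operatorname{ind}D_t,\qquad \dim_q\ker D_{qF}=\frac{[t][t+2][2t+2]}{[3][4]}. \tag{8-2}$$

At $q=1$, formula (6-3) factorizes. The last column below is the multiplicity of each of $\pm\lambda$ for $0\le k<l$, and it does not depend on $q$.

| series | $\lambda^2$ at $q=1$ | multiplicity |
|---|---|---|
| upper | $(k+2)(k+t+2)\,\dfrac{N^2}{(l+2)(l+t+2)}$ | $\frac16(t+2)(2k+t+4)(k+t+3)(k+1)$ |
| lower | $(k+1)(k+t+3)\,\dfrac{N^2}{(l+1)(l+t+3)}$ | $\frac16\,t\,(2k+t+4)(k+t+2)(k+2)$ |

The cutoff only rescales each series by a factor independent of $k$. As $l\to\infty$, the eigenvalues and multiplicities agree with those found by a different method in [17].

## 9 Gauging in the instanton sector

Choose finitely many integers $t_\alpha\ge0$ and signs $\eta_\alpha=\pm1$. On $\bigoplus_\alpha\mathcal H_{t_\alpha}$ set
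$$\Gamma_\pm=\bigoplus_\alpha\eta_\alpha\Gamma_\pm^{(t_\alpha)}. \tag{9-1}$$
We use the scale $\Lambda$ of the sector $t=0$ for all summands. By (3-3), this rescales each Dirac operator by a factor tending to 1, which does not affect (6-7). The limiting operators are
$$\mathbf D=\bigoplus_\alpha\eta_\alpha D_{t_\alpha},\qquad \boldsymbol\chi=\bigoplus_\alpha\eta_\alpha\chi .$$

The rule (7-2) also defines maps $\mathcal E_t\to\mathcal E_{t'}$ with $t'=t+s-r$. By (5-9) they converge strongly to bundle maps $E_t\to E_{t'}$, given by multiplication followed by fibrewise projection. We call linear combinations of these bundle maps *polynomial*.

Polynomial maps are uniformly dense among continuous bundle maps. Indeed, a linear map of fibres which is orthogonal to all of them has vanishing Berezin symbol on that fibre, and so is zero. They therefore span every fibre of $\mathrm{Hom}(E_t,E_{t'})$. They also form a module over the polynomials in $x$. A partition of unity and the Stone–Weierstrass theorem give the density.

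Let $\Phi$ be a Hermitian polynomial endomorphism of $S\otimes\bigoplus E_{t_\alpha}$, and define the gauged operators by (7-3). The argument leading to (7-5) used only Theorem 1 and the bounded strong convergence of $\hat\Phi$, so it applies here. Along the segment from $0$ to $\hat\Phi$, the trace (8-1) is continuous and integer valued, hence constant. We obtain:

**Theorem 3.** *For every Hermitian $\hat\Phi$ with $\|\hat\Phi\|\le\Lambda/4$, the gauged operators satisfy (6-2), and*
$$\operatorname{ind}D_{qF}(\hat\Phi)=\sum_\alpha\eta_\alpha\frac{t_\alpha(t_\alpha+1)(t_\alpha+2)}6. \tag{9-2}$$
*If $\hat\Phi$ quantizes a fixed Hermitian polynomial field $\Phi$, this bound holds eventually in the limit (3-2). Then $D_{qF}(\hat\Phi)$ converges in the norm resolvent sense to $\mathbf D+\frac12(\Phi-\boldsymbol\chi\Phi\boldsymbol\chi)$, and $\chi_{qF}(\hat\Phi)$ converges strongly to $\boldsymbol\chi$.*

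With one summand and $\Phi$ of the form (7-1), this describes a gauge fluctuation around the instanton. The signs $\eta_\alpha$ allow us to reach every bundle, by using an odd mass term as in Quillen's superconnections [26].

Let $E$ be any smooth Hermitian bundle with unitary connection on $S^4$. The group $K^0(S^4)$ is generated by $E_0$ and $E_1$. So there is a unitary isomorphism $E\oplus F\cong F'$, where $F$ and $F'$ are finite sums of copies of $E_0$ and $E_1$. Give the summands of $F'$ the sign $+$, and those of a second copy of $F$ the sign $-$.

The direct sum connection on $E\oplus F$ differs from the homogeneous connection on $F'$ by a smooth one-form. Hence, for each integer $M\ge1$, there is a smooth Hermitian field $\Phi_M$, anticommuting with $\boldsymbol\chi$, such that
$$\mathbf D+\Phi_M=D_E\oplus\begin{pmatrix}D_F&M\\ M&-D_F\end{pmatrix}. \tag{9-3}$$
The square of the last block is $D_F^2+M^2$. So the resolvent of (9-3) lies within $1/M$ of $(D_E-\mathrm i)^{-1}\oplus0$.

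Choose a Hermitian polynomial field $\Phi'_M$ within $1/M$ of $\Phi_M$. This changes the limiting resolvent by at most $1/M$.

Given a sequence $(l_n,q_n)\to(\infty,1)$, Theorem 3 provides $n_1<n_2<\cdots$ with two properties for $n\ge n_M$. First, $\|\hat\Phi'_M\|\le\Lambda/(4M)$. Second, the fuzzy resolvent lies within $1/M$ of its limit. Use $\hat\Phi'_M$ for $n_M\le n<n_{M+1}$, and the zero field for $n<n_1$. The total error is then at most $3/M$.

Finally, the right side of (9-2) is $\operatorname{ind}D_{F'}-\operatorname{ind}D_F=\operatorname{ind}D_E$. This proves our last result.

**Theorem 4.** *Let $E$ be a smooth Hermitian bundle with unitary connection on $S^4$, and let $l_n\to\infty$ and $q_n\to1$. There are a fixed graded sum (9-1) and fuzzy fields $\hat\Phi_n$ of the form (7-2) such that the GW relations hold exactly,*
$$\operatorname{ind}D_{qF}(\hat\Phi_n)=\operatorname{ind}D_E\quad\text{for every }n,$$
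*and*
$$\big\|U\big(D_{qF}(\hat\Phi_n)-\mathrm i\big)^{-1}U^*-(D_E-\mathrm i)^{-1}\oplus0\big\|\to0. \tag{9-4}$$
*On $L^2(S\otimes E)$ the chirality operators converge strongly to $\gamma\cdot x$.*

## 10 Conclusion

Coupling the spin to both sides of the fuzzy Hopf modules, and projecting onto their scalar parts, gives an exact GW pair on $S^4_{qF}$. Its spectrum is (6-3), and its index equals the continuum index at every cutoff. Its gauged versions approximate every twisted Dirac operator on the round $S^4$ in the norm resolvent sense.

Two properties are not claimed. The compression to the scalar part breaks local gauge covariance at finite $l$, and covariance is recovered only in the limit. Also, for fixed $q\ne1$ the scale $\Lambda$ stays below $1/|\sinh h|$, so the limit $l\to\infty$ alone does not produce the unbounded operators of [11,12].

## References

[1] A. Connes, *Noncommutative Geometry*, Academic Press (1994).

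[2] P. Ginsparg, K. Wilson, Phys. Rev. D 25 (1982) 2649.

[3] H. Grosse, P. Prešnajder, Lett. Math. Phys. 33 (1995) 171.

[4] U. Carow-Watamura, S. Watamura, Commun. Math. Phys. 183 (1997) 365.

[5] A. P. Balachandran, G. Immirzi, arXiv:hep-th/0301242.

[6] H. Aoki, S. Iso, K. Nagao, arXiv:hep-th/0209223.

[7] H. Neuberger, Phys. Lett. B 417 (1998) 141.

[8] H. Aoki, Y. Hirayama, S. Iso, arXiv:0909.5252.

[9] H. Grosse, J. Madore, H. Steinacker, J. Geom. Phys. 38 (2001) 308.

[10] E. Harikumar, A. R. Queiroz, P. Teotonio-Sobrinho, arXiv:hep-th/0603193 and hep-th/0609016.

[11] K. Ohta, H. Suzuki, arXiv:hep-th/9409045.

[12] F. D'Andrea, L. Dąbrowski, G. Landi, arXiv:math/0611100.

[13] H. Grosse, C. Klimčík, P. Prešnajder, Commun. Math. Phys. 180 (1996) 429.

[14] S. Ramgoolam, arXiv:hep-th/0105006.

[15] J. Medina, D. O'Connor, arXiv:hep-th/0212170.

[16] J. Medina, I. Huet, D. O'Connor, B. P. Dolan, arXiv:1208.0348.

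[17] B. P. Dolan, arXiv:hep-th/0304037.

[18] M. Lotfizadeh, *Dirac operator on the quantum fuzzy four-sphere $S^4_{qF}$*, arXiv:2006.07465.

[19] T. Loring, H. Schulz-Baldes, J. Noncommut. Geom. 14 (2020) 1.

[20] M. Furuta, S. Matsuo, arXiv:2611.08266.

[21] A. Klimyk, K. Schmüdgen, *Quantum Groups and Their Representations*, Springer (1997).

[22] S. Neshveyev, L. Tuset, *Compact Quantum Groups and Their Representation Categories*, SMF (2013).

[23] F. A. Berezin, Commun. Math. Phys. 40 (1975) 153.

[24] R. Leduc, A. Ram, Adv. Math. 125 (1997) 1.

[25] F. Pisacane, arXiv:2002.01901.

[26] D. Quillen, Topology 24 (1985) 89.
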